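\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{\textbf{Size reconstructibility with almost linearly many missing cards}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\dashrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\begin{document}
\maketitle
\begin{abstract}
\noindent
The cards of a graph are its unlabelled vertex-deleted subgraphs. Groenland, Guggiari and Scott proved that the number of edges of a large $n$-vertex graph can be recovered when up to $\frac1{20}\sqrt n$ of its cards are lost. We prove that, for each fixed $\varepsilon>0$ and all large $n$, it can be recovered when up to $n^{1-\varepsilon}$ cards are lost. This is optimal up to the factor $n^{\varepsilon}$.
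\end{abstract}

\section{Introduction}
All graphs here are finite and simple. By the \textit{order} and \textit{size} of a graph we mean its numbers of vertices and edges respectively.

Deleting a vertex $v$ from a graph $G$ leaves the \textit{card} $G-v$, which we regard up to isomorphism. The multiset of all cards is the \textit{deck} of $G$. The \textit{Reconstruction Conjecture} of Kelly and Ulam \cite{K57,U60} says that the deck loses no information (see \cite{BH77} for a survey).
\begin{conjecture}
A graph with at least three vertices is determined up to isomorphism by its deck.
\end{conjecture}

Many parameters are known to be determined by the deck, and one can ask how much of the deck each of them needs. For a graph of order $n$, connectedness is determined by any $\lfloor n/2\rfloor+2$ cards, by a theorem of Bowler, Brown, Fenner and Myrvold \cite{BBFM11}. In contrast, Ivanov \cite{I26} recently showed that no fixed proportion of the deck, short of all of it, always determines the graph itself.

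Our subject is the size. It is found from the full deck by counting the edges on all the cards, but this fails as soon as a card is lost. Myrvold \cite{M92} showed that one missing card can be tolerated when $n\geq7$, and Brown and Fenner \cite{BF18} that two can when $n\geq29$. Woodall \cite{W15} bounded the possible error when a fixed number of cards is missing. Groenland, Guggiari and Scott \cite{GGS21} then recovered the size of a large graph with $\frac1{20}\sqrt n$ cards missing, and asked whether linearly many may be missing. Groenland, Johnston, Kupavskii, Meeks, Scott and Tan \cite{GJKMST} confirmed this for sparse graphs: if the average degree is at most $d$, then $\frac n{4d+6}-d-5$ cards may be missing.

We come within a factor $n^{o(1)}$ of a linear bound for all graphs.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. If $k\leq n^{1-\varepsilon}$, then any $n-k$ cards of a graph of order $n$ determine its size.
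\end{theorem}

As in \cite{GGS21}, it follows that the lost cards may be replaced by forgeries.

\begin{corollary}
Let $\varepsilon>0$ and let $n$ be sufficiently large. The size of a graph of order $n$ can be recovered from its deck even after an adversary has replaced up to $\frac12n^{1-\varepsilon}$ cards by arbitrary graphs.
\end{corollary}
\begin{proof}
Two graphs that could give rise to the same altered deck share at least $n-n^{1-\varepsilon}$ cards, so Theorem \ref{thm:main} applies to them.
\end{proof}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:conclusion} we discuss what remains open, including the linear bound.

\section{Size reconstruction from $n-n^{1-\varepsilon}$ cards}\label{sec:main}
Section \ref{sub:notation} sets up the notation and Section \ref{sub:overview} describes the strategy. General tools are collected in Section \ref{sub:prelim} and applied in Section \ref{sub:proof}.

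\subsection{Notation and definitions}\label{sub:notation}
Fix $0<\varepsilon<1$. Let $G$ be a graph of order $n$ with vertex set $V$, and let $Q$ be the largest power of two with $Q\leq n^{\varepsilon/100}$. Asymptotic notation refers to $n\to\infty$ with $\varepsilon$ fixed, and $a\lesssim b$ means $a\leq n^{o(1)}b$. An event holds \textit{with very high probability} if its failure probability is smaller than every power of $1/n$. We ignore such failures, and we omit additive errors of order at most $n^{-5}$; neither affects our estimates. We write $a_+=\max\{a,0\}$.

\paragraph{Distances between vertices.} For vertices $y,u$ of a graph, put
\[
Z(y,u)=N(y)\sd N(u),\qquad \rho(y,u)=|Z(y,u)|,\qquad \Gamma(y,a)=\{u:\rho(y,u)\leq a\}.
\]
Distances and balls always refer to the pseudometric $\rho$. Note that $|d(y)-d(u)|\leq\rho(y,u)$. A \textit{radius} is a power of two between $Q$ and $2n$. For a radius $r$, let
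\[
w_r(y,u)=(1-1/r)^{\rho(y,u)},\qquad W_r(y)=\sum_uw_r(y,u).
\]
Thus $W_r(y)$ increases with $r$, and $1\leq W_r(y)\leq n$ and $|\Gamma(y,r)|\leq4W_r(y)$.

\paragraph{Distances between graphs.} A \textit{partial isomorphism} $g:X\pto X'$ is an isomorphism between induced subgraphs of $X$ and $X'$. It is a \textit{partial automorphism} if $X=X'=G$. Given $g$, glue disjoint copies of $X$ and $X'$ by identifying each $y\in\dom g$ with $gy$. Primes will refer to $X'$.

Let $S$ contain each vertex of the glued set independently with probability $1/r$. For a vertex $y$ of the glued set, let $P=\{u\in V(X):Z(y,u)\cap S=\emptyset\}$, with $P=\emptyset$ if $y\notin V(X)$, and define $P'$ likewise. Set
\[
\delta_r(g,y)=\frac{\E|P\sd P'|}{\E|P\cup P'|},\qquad \delta(g,y)=\sum_{\text{radii }r}\delta_r(g,y),\qquad \|g\|=\sum_y\delta(g,y).
\]
In any finite measure space, the measure of the symmetric difference divided by that of the union satisfies the triangle inequality \cite{MS58}. Hence $\delta$ and $\|\cdot\|$ are subadditive under composition and invariant under inversion. Each vertex belonging to only one of the two graphs contributes at least $1$ to $\|g\|$.

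For $y\in\dom g$ there is a more explicit expression. Let
\[
\theta_y(u)=\min\{1,|Z(y,u)\sd Z'(y,u)|/r\}
\]
if $u$ belongs to both graphs, and let $\theta_y(u)=1$ otherwise. Giving weight $0$ to absent vertices, put
\[
\Delta_r(g,y)=\sum_u\max\{w_r(y,u),w'_r(y,u)\}\,\theta_y(u).
\]
If $u$ belongs to both graphs then, with the arguments suppressed,
\[
\mathbb P(u\in P\sd P')=w\bigl(1-(1-1/r)^{|Z'\setminus Z|}\bigr)+w'\bigl(1-(1-1/r)^{|Z\setminus Z'|}\bigr).
\]
This is within a constant factor of $\max\{w,w'\}\theta_y(u)$. Also $|W_r(y)-W'_r(y)|\leq\Delta_r(g,y)$, so
\begin{equation}\label{eq:delta}
\delta_r(g,y)=\Theta\bigl(\min\{1,\Delta_r(g,y)/W_r(y)\}\bigr).
\end{equation}

\paragraph{Influence.} The effect on $y$ of deleting $x$ from $G$ is measured by
\[
\kappa(y,x)=\one_{x=y}+\sum_{\text{radii }r}\ \sum_u\frac{w_r(y,u)}{W_r(y)}\Bigl(\one_{x=u}+\frac1r\one_{x\in Z(y,u)}\Bigr).
\]
Vertices $u$ with $\rho(y,u)>10r\log n$ are negligible here, so $\sum_x\kappa(y,x)=O(\log^2n)$ for every $y$. In order to avoid deleting very influential vertices, we define
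\[
\iota(x)=\sum_y\kappa(y,x),\qquad \omega(x)=\min\bigl\{1,\bigl(2-\iota(x)e^{-\sqrt{\log n}}\bigr)_+\bigr\}.
\]
Then $\iota(x)\lesssim1$ whenever $\omega(x)>0$, and the number of vertices with $\omega(x)<1$ is $o(n/\log^Cn)$ for every constant $C$.

\paragraph{Exchanges.} An \textit{intensity} is a function $q:V\to[0,1/Q]$ that vanishes wherever $\omega$ does. We write $|q|=\sum_xq(x)$. A \textit{sample} of $q$ is a multiset $D$ containing, independently for each $x$, a Poisson number of copies of $x$ with mean $q(x)$. Its elements are called \textit{points}, and $G-D$ is obtained by deleting every vertex that occurs in $D$.

An \textit{exchange} from $q$ to $q'$ is a random triple $(D,D',g)$, where $D$ and $D'$ are samples of $q$ and $q'$, not necessarily independent, and $g:G-D\pto G-D'$. Its \textit{cost} is $\E\|g\|$. Its \textit{flux} with respect to a colouring of $V$ is the expected number of $y\in\dom g$ such that $y$ and $gy$ have different colours. We write $\|g\|_G$ for the norm of $g$ regarded as a partial automorphism.

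\paragraph{Schemes.} Let $Q\leq F\leq n/Q^{15}$. Let $K$ and $j$ be powers of two with $n^{\Omega(1)}\leq K\leq Q^{1/10}$. An \textit{$(F,K,j)$-scheme} consists of
\begin{itemize}
\item a set $\mathcal A\subseteq V$ of size at least $n/\log^{O(1)}n$, partitioned into \textit{colours};
\item a number $L\geq FQ$ and a power of two $\varphi$ with $1/n\leq\varphi\leq1/(LK^2)$;
\item an intensity $b=\varphi_0\omega$, where $\varphi_0\lesssim\varphi$ is a scalar.
\end{itemize}
The vertices outside $\mathcal A$ are \textit{blank}, which counts as one further colour in (S2) and when measuring flux. We require the following.
\begin{enumerate}
\item[(S1)] Every colour in $\mathcal A$ has at most $L$ vertices.
\item[(S2)] All but $\lesssim n/K^2$ vertices $y$ are \textit{padded}: each $u$ with $\rho(y,u)\leq FQ^{10}$ and $|d(u)-d(y)|\leq j$ has the same colour as $y$.
\item[(S3)] Let $B\subseteq\mathcal A$ contain each colour independently with probability $1/K$. For every value of $B$ there is an exchange from $K\varphi\omega\one_B+b$ to $\varphi\omega\one_{\mathcal A}+b$. On average over $B$, its cost is $\lesssim\varphi n/K$ and its flux is $\lesssim F\varphi n$.
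\end{enumerate}

\subsection{Proof overview}\label{sub:overview}
Suppose that $G$ shares almost all its cards with a graph $H$ of a different size. Passing from a card of $G$ to the same card of $H$ shifts the degree of the deleted vertex. A shift of the degrees is also the starting point of \cite{GGS21}. We use the isomorphisms between the cards as well: by going back and forth many times, we change the degree of a deleted vertex by a large amount without changing what remains of the graph.

Consequently, deleting random vertices whose degrees lie in a sparse set of intervals has almost the same effect as deleting random vertices of arbitrary degree. This gives a first scheme (Claim \ref{cl:base}). Its parameter $F$, which bounds the number of colour changes per deleted vertex, is large.

We then ask whether the colours fill a substantial part of the balls of radius somewhat larger than $F$. If they do, deletions from $B$ leave a trace that the exchange cannot hide. We show this separately for balls that grow quickly (Claim \ref{cl:fast}) and slowly (Claim \ref{cl:slow}).

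If they do not, we refine the colouring. There are so many new colours that we can afford, in terms of entropy, to condition on the way in which our maps move them. Composing one such map with the inverse of another gives a scheme with $F$ smaller by a factor $Q^3$ (Claim \ref{cl:step}). This can happen only a bounded number of times.

\subsection{Preliminary results}\label{sub:prelim}
We begin by showing that $\omega$ is almost invariant.

\begin{lemma}\label{lem:omega}
Every partial automorphism $g$ satisfies $\sum_{x\in\dom g}|\omega(gx)-\omega(x)|\lesssim\|g\|$.
\end{lemma}
\begin{proof}
Fix $y\in\dom g$ and a radius $r$. Let $a(u,x)=w_r(y,u)(\one_{x=u}+\one_{x\in Z(y,u)}/r)$, and define $a'$ similarly in the second copy of $G$. We have $|w-w'|\leq\max\{w,w'\}\theta_y(u)$, and $\rho(y,u)/r=O(\log n)$ unless the corresponding weight is below $n^{-10}$. Hence
\[
\sum_{u,x}|a(u,x)-a'(u,x)|\lesssim\Delta_r(g,y).
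\]
Since $|W_r(y)-W_r'(y)|\leq\Delta_r(g,y)$, it follows from \eqref{eq:delta} that
\[
\sum_{x\in\dom g}|\kappa(y,x)-\kappa(gy,gx)|\lesssim\delta(g,y).
\]
Each $y$ outside $\dom g$ or outside $\im g$ has $\sum_x\kappa(y,x)\lesssim1$. Summing over $y$ gives $\sum_{x\in\dom g}|\iota(gx)-\iota(x)|\lesssim\|g\|$, which implies the result.
\end{proof}

Call a set $D$ of vertices of a graph \textit{thin} if, for all $y,u$ and all radii $r$,
\[
|D\cap Z(y,u)|\leq Q^{-1/2}\rho(y,u)+\log^2n
\quad\text{and}\quad
\sum_{x\in D}w_r(y,x)\leq\tfrac14W_r(y)+\log^2n.
\]
By Chernoff's bound, a set that contains each vertex independently with probability at most $1/Q$ is thin with very high probability. In particular, this applies to samples.

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}
\item[(a)] If $D_1\subseteq D_2$ lie in the union of two thin sets of $G$, then the identity map $G-D_1\pto G-D_2$ satisfies $\delta(\mathrm{id},y)\lesssim\sum_{x\in D_2\setminus D_1}\kappa(y,x)$ for all $y$.
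\item[(b)] Let $g:X\pto X'$. If a subset of the glued vertex set that is thin in both graphs is deleted from both, then $\|g\|$ grows by a factor $\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete a subset of the union of two thin sets. A distance of at most $30r\log n$ falls by at most $r$, and a larger distance is at most halved. So each surviving weight $w_r(y,u)$ grows by a bounded factor or stays below $n^{-10}$. No surviving weight decreases, so for surviving $y$ the new value of $W_r(y)$ is at least $\max\{1,W_r(y)/2-2\log^2n\}\gtrsim W_r(y)$.

Both parts now follow from \eqref{eq:delta}. In (a) we use that $\theta_y(u)\leq|Z(y,u)\cap(D_2\setminus D_1)|/r$ for surviving $u$. In (b) we use that $\theta_y(u)$ cannot increase.
\end{proof}

Thus, if $D$ and $D'$ are thin subsets of the support of $\omega$, the identity map $G-D\pto G-D'$ has norm $\lesssim|D\sd D'|$. Moreover, every $g:G-D\pto G-D'$ satisfies
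\begin{equation}\label{eq:normG}
\|g\|_G\lesssim\|g\|+|D|+|D'|.
\end{equation}

Exchanges can be reversed. They can also be composed, by making them conditionally independent given their common sample, and cost and flux are then subadditive. The next lemma lets us add them. Given a colouring, call an intensity \textit{$\sigma$-simple} if it is $\omega$ times a function that is constant on colours and at most $\sigma$.

\begin{lemma}\label{lem:add}
Assume that $\sigma\leq1$ and that all the sums below are intensities.
\begin{enumerate}
\item[(a)] Suppose that there is an exchange from $q$ to $q'$ with cost $c$ and flux $f$, and let $s$ be $\sigma$-simple. Then there is an exchange from $q+s$ to $q'+s$ with flux at most $f$ and cost $\lesssim c+\sigma(f+|q|+|q'|)$.
\item[(b)] Suppose that, for each $i$, there is an exchange from $q_i+b$ to $q_i'+b$ with cost $c_i$ and flux $f_i$, and that all $q_i$, all $q_i'$ and $\sum_i(q_i+q_i')$ are $\sigma$-simple. Then there is an exchange from $\sum_iq_i+b$ to $\sum_iq_i'+b$ with flux at most $\sum_if_i$ and cost
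\[
\lesssim\sum_i\bigl(c_i+\sigma(f_i+|q_i|+|q_i'|+|b|)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(D,D',g)$ be the exchange and let $E$ be an independent sample of $s$. We \textit{carry $E$ along $g$} as follows. Each point $x$ of $E$ in $\dom g$ is moved to $gx$ with probability $\min\{1,s(gx)/s(x)\}$, and all other points are discarded. Independent new points are then added to obtain a multiset $E'$ which, given $(D,D',g)$, is a sample of $s$. By Lemma \ref{lem:omega} and \eqref{eq:normG}, the expected number of discarded and new points is $\lesssim\sigma(f+c+|q|+|q'|)$.

Glue $G-D$ and $G-D'$ along $g$. First delete the vertices that $E$ and $E'$ remove from every graph to which they belong, and apply Lemma \ref{lem:thin}(b). The remaining deletions come from discarded or new points, and are covered by Lemma \ref{lem:thin}(a). So the restriction of $g$ gives the required exchange.

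(b) Replace the $q_i$ by the $q_i'$ one at a time, using (a) with $s=\sum_{l<i}q_l'+\sum_{l>i}q_l$.
\end{proof}

Conditioning an exchange disturbs the laws of its samples. We repair them by Marton's coupling method \cite{M96}.

\begin{lemma}\label{lem:marton}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that a random vector of bits has relative entropy $h$ with respect to a vector of independent bits with means $a_i$. Then the two can be coupled so that the $i$th bits differ with probability $O(h_i+\sqrt{a_ih_i})$, where $h_i\geq0$ and $\sum_ih_i=h$.
\item[(b)] Let $D,D'$ be random thin sets whose relative entropies with respect to the vertex sets of samples of $q,q'$ are at most $h$, and let $g:G-D\pto G-D'$ be random. Then there is an exchange from $q$ to $q'$ whose map is a restriction of $g$ and whose cost is $\lesssim\E\|g\|+h+\sqrt{h(|q|+|q'|)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
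Reveal the bits in order, coupling each pair optimally given the past. Let $h_i$ be the $i$th term in the chain rule for relative entropy. A bit of mean $a'$ has relative entropy at least $(a-a')^2/(2\max\{a,a'\})$ with respect to one of mean $a$, and (a) follows by Jensen's inequality. For (b), apply (a) to $D$ and to $D'$, and use Lemma \ref{lem:thin}(a).
\end{proof}

Our refined colourings use random balls, in the manner of \cite{B96,CKR05}. Let $R$ be a radius and $j$ a positive integer. Independently choose uniformly random vertices $z_1,z_2,\dots$ and integers $R_1,R_2,\dots\geq0$ with $\mathbb P(R_i\geq a)=(1-1/R)^a$. The \textit{index} of $y$ is the least $i$ with $\rho(y,z_i)\leq R_i$. Cut $\mathbb Z$, at a uniformly random offset, into \textit{windows} of $j$ consecutive integers. Let $\chi(y)$ consist of the index of $y$ and the window containing $d(y)$. This colouring has two simple properties.
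\begin{enumerate}
\item[(C1)] With very high probability, vertices of equal index are within distance $R\log^3n$, and every $y$ has index at most $n\log^2n/W_R(y)$.
\item[(C2)] For fixed $y$, the probability that some $u$ with $\rho(y,u)\leq a$ and $|d(u)-d(y)|\leq a'$ has $\chi(u)\neq\chi(y)$ is $O(a/R+a'/j)$.
\end{enumerate}
For (C1), note that each ball contains $y$ with probability $W_R(y)/n$. For (C2), consider the first $i$ with $R_i\geq\rho(y,z_i)-a$. With probability at least $(1-1/R)^{2a}$ it has $R_i\geq\rho(y,z_i)+a$, and then all of $\Gamma(y,a)$ has index $i$.

We next show that a short \textit{summary} $\xi=\xi(g)$ of a partial automorphism $g$ describes how it moves the colours. Each summary will come with a colouring $\chi_\xi$ of $V$, and we call $y\in\dom g$ a \textit{mistake} if $\chi_{\xi(g)}(gy)\neq\chi(y)$. The use of a small distinguishing set in part (b) goes back to Babai \cite{B81}.

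\begin{lemma}\label{lem:summary}
Let $F\geq Q$, $FQ^8\leq R\leq FQ^9$ and $j\geq Q^{14}$. Summaries can be defined in each of the following ways, where the expectations are over $\chi$ for any fixed $g$.
\begin{enumerate}
\item[(a)] Given $s$, regard all vertices of index greater than $s$ as blank. There are at most $(n+1)^s$ summaries, and the expected number of mistakes is $\lesssim(1+F/Q^5)\|g\|$.
\item[(b)] The logarithm of the number of summaries is $\lesssim n/(FQ^2)$, and the expected number of mistakes is $\lesssim(1+F/Q^5)\|g\|+n/Q^6$. Each summary has the form $(S,g|_S)$ with $S\subseteq\dom g$. It determines a set of $\lesssim\|g\|$ vertices outside which any two vertices with the same neighbours in $S$ are within distance $2FQ^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\xi(g)=(gz_i)_{i\leq s}$, where entries may be undefined. Given $v$, take the least $i\leq s$ for which $gz_i$ is defined and $\rho(v,gz_i)\leq R_i$. Let $\chi_\xi(v)$ consist of $i$ and the window containing $d(v)-d(gz_i)+d(z_i)$. If there is no such $i$, let $v$ be blank.

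Fix $y\in\dom g$, and consider the first $i$ with $\rho(y,z_i)\leq R_i$ or $\rho(gy,gz_i)\leq R_i$. The probability that only one of these holds is at most $\Delta_R(g,y)/W_R(y)$. The probability that both hold and $z_i=u$ is at most $w_R(y,u)/W_R(y)$. In that case $d(gy)-d(gu)+d(u)$ differs from $d(y)$ by at most $|Z(y,u)\sd Z'(y,u)|$, so the windows differ with probability at most $(1+R/j)\theta_y(u)$. By \eqref{eq:delta}, $y$ is a mistake with probability $O((1+R/j)\delta(g,y))$, as required.

(b) We first note that, for any partial automorphism $f$ and any radius $r\geq\rho(y,y')$,
\begin{equation}\label{eq:pair}
|Z(y,y')\setminus\dom f|=O\bigl(r\,(\delta(f,y)+\delta(f,y'))\bigr).
\end{equation}
This is trivial unless $y,y'\in\dom f$. In that case $Z(y,y')\subseteq Z(y,u)\cup Z(y',u)$ shows that the left side is at most $r(\theta_y(u)+\theta_{y'}(u))$ for each $u\in V$. Average over $u$ with weights $w_r(y,u)=\Theta(w_r(y',u))$ and apply \eqref{eq:delta}.

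Put $R_0=FQ^2$. For each $g$, fix a set $S\subseteq\dom g$ of size $O(n\log n/R_0)$ that meets every set $Z(y,y')\cap\dom g$ of size at least $R_0$; a random choice shows that one exists. Let $\xi(g)=(S,g|_S)$. Let $g_\xi$ have least norm among the partial automorphisms with summary $\xi$, and let $\chi_\xi=\chi\circ g_\xi^{-1}$, extended arbitrarily to $V$.

Say that two vertices have the same \textit{type} if they have the same neighbours in $S$. Suppose that $\dom f\subseteq\dom g$ and that $y,y'$ have the same type. Then $|Z(y,y')\cap\dom f|<R_0$. Applying \eqref{eq:pair} with $\rho(y,y')\leq r<2\rho(y,y')$ shows that $\rho(y,y')\leq2R_0$ unless $\delta(f,y)$ or $\delta(f,y')$ exceeds a positive absolute constant. This excludes $O(\|f\|)$ vertices. Taking $f=g=g_\xi$ proves the last assertion of (b).

Now take $f=g_\xi^{-1}g$. Then $\|f\|\leq2\|g\|$, and $f$ fixes $S$ and hence preserves types. So the set $U$ of $y\in\dom f$ with $\rho(y,fy)\leq2R_0$ contains all but $O(\|g\|)$ vertices. The sets $T=V\setminus\dom f$ and $T'=V\setminus\im f$ have equally many vertices of each type, so there is a type-preserving bijection $v\mapsto v'$ between them. For $y\in\dom f$,
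\[
d(fy)-d(y)=\sum_{v\in T}(\one_{fy\sim v'}-\one_{y\sim v'})+\sum_{v\in T}(\one_{y\sim v'}-\one_{y\sim v}).
\]
Sum the absolute values over $y\in U$. The first term contributes $O(R_0\|f\|)$, by \eqref{eq:pair} applied to $f^{-1}$. The second contributes at most $R_0|T|$. By (C2), the expected number of mistakes is therefore $O(\|g\|+nR_0/R+R_0\|g\|/j)$.
\end{proof}

\subsection{Proof of main result}\label{sub:proof}
We recall the statement to be proved.
\begin{restated}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. If $k\leq n^{1-\varepsilon}$, then any $n-k$ cards of a graph of order $n$ determine its size.
\end{restated}

\begin{proof}
We may assume that $\varepsilon<1$ and $k=\lfloor n^{1-\varepsilon}\rfloor\leq n/Q^{100}$. Suppose that $G$ and $H$ have order $n$ and share $n-k$ cards, and that $\alpha=e(H)-e(G)\geq1$.

\begin{claim}\label{cl:base}
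Let $K$ be the largest power of two with $K\leq Q^{1/10}$, and let $F=n/Q^{15}$ and $j=Q^{15}$. Then $G$ has an $(F,K,j)$-scheme.
\end{claim}
\begin{claimproof}
Cut $\mathbb Z$ into windows of $J=K^2j$ consecutive integers. By averaging over the offset, we may assume that $\lesssim n/K^2$ vertices have degree within $j$ of an end of a window, and that $\lesssim n/J$ have degree within $5\log^2n$ of one. Let $\mathcal A=V$ and $L=FQ$, and colour each vertex by the window containing its degree. Then (S2) holds.

There are $n-k$ \textit{matched} vertices $v\in V$, each with a bijection $\pi_v:V\to V(H)$ that restricts to an isomorphism $G-v\to H-\pi_v(v)$, such that the vertices $\pi_v(v)$ are distinct. Counting edges gives $d_H(\pi_v(v))=d(v)+\alpha$.

Let $\log^2n\leq m\leq4\log^2n$ and consider tuples $z=(z_0,\dots,z_m)$ of distinct vertices of $G$. For $1\leq s\leq m$, put
\[
\sigma_s(z)=\pi_v^{-1}\pi_{z_0}(z),\qquad\text{where $v$ is matched and }\pi_v(v)=\pi_{z_0}(z_s).
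\]
Each of the two operations on tuples is injective, so $\sigma_s$ is injective and is undefined on at most a proportion $2k/n$ of the tuples. Its orbits are cycles and paths, and the number of paths is at most $2k/n$ times the number of tuples. Moreover, $G-z\cong G-\sigma_s(z)$.

Consider the number of neighbours of $z_0$ other than $z_s$. Applying $\sigma_s$ increases it by
\[
\alpha+\one_{z_0\sim z_s}-\one_{\pi_{z_0}(z_0)\sim\pi_{z_0}(z_s)}\geq0.
\]
Call $z$ \textit{$s$-active} if $z_0$ is matched and this expression is positive. For matched $z_0$, at least $n/2-1$ choices of $z_s$ make it positive. This is clear if $\alpha\geq2$. If $\alpha=1$, it holds because the expression is at most $2$ and sums to $n-2$ over $z_s$.

An $s$-active tuple cannot lie on a cycle, and each path contains at most $J+1$ such tuples with $z_0$ in a given colour $c$. Double counting gives $|c|\leq k+6k(J+1)\leq L$, which is (S1).

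Give a tuple the weight $\prod_i\omega(z_i)$, and let $\nu$ be the corresponding probability measure. At least half of all tuples have weight $1$. Start from a tuple $z$ with law $\nu$ and perform the following step for $s=1,\dots,m$. If the current tuple is $s$-active, replace it by an $s$-active tuple on the same $\sigma_s$-path, chosen with probability proportional to weight. Each step preserves $\nu$, so the final tuple $z'$ has law $\nu$, and $G-z\cong G-z'$.

The probability that no step is active is $O(k/n+(2/3)^m)$. The probability that some active step uses a path whose active tuples have total weight below $Q^{50}$ is $O(mQ^{50}k/n)$. Discard these two events, which have total probability at most $Q^{-40}$. By considering the last active step, we see that for each $z$ and each colour the remaining probability that $z_0'$ has this colour is at most $m(J+1)Q^{-50}\leq Q^{-33}$. For $B$ as in (S3), a variance estimate now gives
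\begin{equation}\label{eq:mix}
\E_{B,z}\bigl|K\,\mathbb P(z_0'\in B\mid z,B)-1\bigr|\leq Q^{-10}.
\end{equation}

Let $b=(2\log^2n/n)\omega$, and choose a power of two $\varphi_*$ with $Q^{-3}\leq\tau:=\varphi_*n<2Q^{-3}$. We construct an exchange from $K\varphi_*\omega\one_B+b$ to $\varphi_*\omega+b$. Except with probability $O(K^2\tau^2)$, each sample consists of between $\log^2n$ and $4\log^2n$ points from $b$ and at most one further point.

Match the outcomes with no further point by the identity. Match those with one further point using the joint law of $(z',z)$ multiplied by $K\one_{z_0'\in B}$. Its first marginal is $K\one_{z_0'\in B}\,\nu$, and by \eqref{eq:mix} its second marginal is on average within $Q^{-10}$ of $\nu$. The outcomes left unmatched have average probability $O(K^2\tau^2+\tau Q^{-10})\leq\tau/K$. Couple them arbitrarily and use the identity map, whose norm is then $\lesssim1$.

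On matched outcomes the map is an isomorphism, so the average cost is $\lesssim\tau/K$. An isomorphism $G-z'\to G-z$ changes degrees in $G$ by at most $m+1$, so the average flux is $\lesssim\tau n/J$. Adding $Q^4$ copies by Lemma \ref{lem:add}(b) gives (S3) with $\varphi=Q^4\varphi_*$.
\end{claimproof}

For the next three claims, fix an $(F,K,j)$-scheme with $j\geq Q^{14}$, and a constant $\beta>0$ with $K\geq n^\beta$. Put $m=\lceil6/\beta\rceil$ and $I=2m\lceil20/\beta\rceil$. Let $Y$ be the largest power of two with $2Y^{4I+4}\leq Q$. Let $K'$ be the largest power of two such that
\[
\Lambda:=2(K')^{10}\leq\min\{Y^{10^{-7}},K^{1/100}\}.
\]
All of $Y$, $K'$ and $\Lambda$ are $n^{\Omega(1)}$.

Call $y\in\mathcal A$ \textit{dense} if, for every radius $R\in[FQ^8,FQ^9]$, the ball $\Gamma(y,R\log^3n)$ contains at least $\max\{FQ/2,W_R(y)/\Lambda\}$ vertices that have the colour of $y$ and satisfy $\omega=1$. Call $y$ \textit{fast} if $W_{rY}(y)\geq\Lambda^2W_r(y)$ for every radius $r\in[FQ^8,FQ^9/Y]$, and \textit{slow} otherwise.

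Let $\psi\geq\varphi$ be a power of two with $\psi FK^2\leq1$. By Lemma \ref{lem:add}(b), property (S3) also holds with $\psi$ in place of $\varphi$. Let $(D,D',g)$ be the resulting exchange, and regard $g$ as a map $G-D\pto G$. Given $B$, the expectation of $\sum_{x\in D'}\sum_{y\in B}\kappa(y,x)$ is $\lesssim\psi|B|$. Hence, by Lemma \ref{lem:thin}(a),
\begin{equation}\label{eq:cost}
\E\sum_{y\in B,\ gy\in B}\delta(g,y)\lesssim\psi n/K.
\end{equation}
We also have
\begin{equation}\label{eq:flux}
\E\bigl|\{y:gy\text{ is undefined or differs in colour from }y\}\bigr|\lesssim F\psi n.
\end{equation}

\begin{claim}\label{cl:fast}
Fewer than $|\mathcal A|/4$ vertices are dense and fast.
\end{claim}
\begin{claimproof}
Suppose otherwise. We will find a vertex whose surroundings in $G-D$ take too many different forms to resemble those of one of the $n$ vertices of $G$.

Let $R_*$ be the least radius that is at least $FQ^8$, and let $y$ be dense and fast. Since $1\leq W_r(y)\leq n$, among the radii $R_*Y^{4i}$ with $1\leq i\leq I+1$ there are consecutive ones $r_0<\dots<r_{2m}$ with $W_{r_{2m}}(y)\leq K^{1/10}W_{r_0}(y)$. For some power of two $M$, there are $\gtrsim n$ such vertices with $M\leq W_{r_{2m}}(y)<2M$. Density implies that $FQ/16\leq M\leq\Lambda L$. We may therefore take $\psi$ within a factor $2$ of $K^{-1/2}/M$.

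By \eqref{eq:cost} and \eqref{eq:flux}, the expected number of $y\in B$ violating the condition
\begin{equation}\label{eq:close}
gy\text{ is defined and }\delta(g,y)\leq\frac1{M\log n}
\end{equation}
is $\lesssim F\psi n+M\psi n/K\lesssim nK^{-3/2}$. So we can fix one of our vertices $y$ such that \eqref{eq:close} has probability at least $\frac12$ given $y\in B$.

For $1\leq i\leq2m$, let $X_i$ be the set of vertices $x$ with the colour of $y$ such that $\omega(x)=1$ and $r_{i-1}Y<\rho(y,x)\leq r_i/Y$. As $y$ is dense and fast,
\[
|X_i|\geq W_{r_{i-1}Y^2}(y)/\Lambda-4W_{r_{i-1}Y}(y)\geq(\Lambda-4)W_{r_{i-1}}(y).
\]
For $l<i$, the quantity
\begin{equation}\label{eq:inner}
\frac1{r_l}\sum_{u:\,x\in Z(y,u)}w_{r_l}(y,u)
\end{equation}
has sum $\lesssim W_{r_{i-1}}(y)$ over all $x$. After discarding $o(|X_i|)$ vertices, we may assume that it is $o(1)$ for all $x\in X_i$ and $l<i$. Next keep either the neighbours or the non-neighbours of $y$ in $X_i$, whichever are more numerous. There are then $a\in\{0,1\}$ and a set $\mathcal I$ of $m$ indices such that $\one_{x\sim y}=a$ for all $x\in X_i$ with $i\in\mathcal I$.

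For a graph $X$ and a vertex $v$ of $X$, define $\Phi(X,v)\in\mathbb R^{\mathcal I}$ by
\[
\Phi_l(X,v)=\sum_{u:\,\one_{u\sim v}=a}w_{r_l}(v,u),
\]
with weights computed in $X$. By \eqref{eq:delta}, condition \eqref{eq:close} implies that $\Phi(G-D,y)=\Phi(G,gy)+o(1)$.

Let $D_1$ be a thin set avoiding $y$ and let $x\in X_i\setminus D_1$, where $i\in\mathcal I$. Deleting $x$ from $G-D_1$ changes $\Phi_l$ at $y$ by
\[
-w_{r_l}(y,x)+\frac1{r_l-1}\sum_uw_{r_l}(y,u),
\]
where the sum is over $u\neq x$ with $\one_{u\sim y}=a$ and $x\in Z(y,u)$. If $l<i$, both terms are $o(1)$, by thinness and our bound on \eqref{eq:inner}. Now let $l\geq i$. Each $u$ in the sum satisfies
\[
\one_{u\sim x}\neq\one_{y\sim x}=a=\one_{u\sim y},
\]
so $u\in Z(y,x)$. There are at most $r_i/Y$ such vertices, and the change is $-1+o(1)$.

Condition on $B$ with $y\in B$, and on $D$ outside $\bigcup_{i\in\mathcal I}X_i$, assuming that $y\notin D$. We can generate the vertex set of $D\cap X_i$ as the first $N_i$ vertices in a random ordering of $X_i$. Here the $N_i$ are independent binomial variables with variance at least $K^{2/5}$. Condition on the orderings too. If two vectors $N,N'$ both make $D$ thin, then the corresponding values of $\Phi_l(G-D,y)$ differ by
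\[
-\sum_{i\in\mathcal I,\ i\leq l}(N_i-N_i')+o\Bigl(\sum_{i\in\mathcal I}|N_i-N_i'|\Bigr),
\]
as we see by passing through their coordinatewise minimum. Hence only $O(1)$ such vectors put $\Phi(G-D,y)$ within $1$ of a given point of $\mathbb R^{\mathcal I}$. Each vector has probability $O(K^{-m/5})$, and there are at most $n$ points $\Phi(G,v)$. So \eqref{eq:close} has conditional probability $O(nK^{-m/5})=o(1)$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:slow}
Fewer than $|\mathcal A|/4$ vertices are dense and slow.
\end{claim}
\begin{claimproof}
Suppose otherwise. This time we find well separated clusters of vertices. A single deletion shrinks one of them, and this prevents $g$ from permuting them.

\medskip\noindent\textit{Step 1: single deletions.}
Call a vertex $x$ of a colour $c\subseteq\mathcal A$ \textit{removable} if there is a map $g:G-x\pto G$ with
\begin{equation}\label{eq:removable}
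\sum_{y\in c,\ gy\in c}\delta(g,y)\leq K^{-1/2}
\quad\text{and}\quad
\sum_{y\in c}\bigl(\omega(y)-\omega(gy)\one_{gy\in c}\bigr)_+\leq FK.
\end{equation}
The indicator is $0$ if $gy$ is undefined.

Take $\psi=\varphi$. For each $x\in D\cap B$, regard the map of the exchange as a map $G-x\pto G$, and consider the two sums in \eqref{eq:removable}. Since $K\varphi L\leq1/K$, with very high probability each colour contains $\lesssim1$ points of $D$. Given $B$ and $x\in D$, the other points $x'$ of $D$ satisfy $\E\sum_{x'}\sum_{y\in c}\kappa(y,x')\lesssim1/K$. So \eqref{eq:cost} and Lemma \ref{lem:thin}(a) show that the first sum has expected total $\lesssim\varphi n/K$ over $x\in D\cap B$. By \eqref{eq:flux} and Lemma \ref{lem:omega}, the second has expected total $\lesssim F\varphi n$.

Each $x\in\mathcal A$ lies in $D\cap B$ with probability at least $\varphi\omega(x)/2$. Hence the vertices of $\mathcal A$ that are not removable have total $\omega$-weight $\lesssim nK^{-1/2}$.

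\medskip\noindent\textit{Step 2: clusters.}
Put $\eta=10^{-4}$. Let $y$ be dense and slow, say $W_{RY}(y)<\Lambda^2W_R(y)$. Then $|\Gamma(y,RY)|\leq4\Lambda^3|\Gamma(y,R\log^3n)|$. As $\Lambda\leq Y^{10^{-7}}$, there is a radius $r$ with $R\log^3n\leq\eta^2r$ and $7r\leq RY$ such that
\[
|\Gamma(y,7r)|\leq(1+\eta)|\Gamma(y,\eta^2r)|.
\]
Let $M$ be the power of $1+\eta$ with $M\leq|\Gamma(y,7r)|<(1+\eta)M$. Then $M\geq FQ/4$ and $W_r(y)\leq2\Lambda^3M$, and $\Gamma(y,\eta^2r)$ contains at least $M/\Lambda^4$ vertices with the colour of $y$ and with $\omega=1$.

Fix $r$ and $M$ that arise in this way for a set $\mathcal S$ of $\gtrsim n$ vertices. By averaging, fix a colour $c$ such that $|c\cap\mathcal S|\gtrsim|c|$ and the non-removable vertices of $c$ have $\omega$-weight $\lesssim|c|K^{-1/2}$.

For every vertex $y$, put
\[
f_1(y)=\sum_u\Bigl(1-\frac{\rho(y,u)}{\eta r}\Bigr)_+,\qquad
f_2(y)=\sum_u\min\Bigl\{1,\Bigl(6-\frac{\rho(y,u)}r\Bigr)_+\Bigr\}.
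\]
Let $\mu(y)\in[0,1]$ be a product of three piecewise linear cutoffs, chosen so that $\mu(y)=1$ if
\[
f_1(y)\geq(1-4\eta)M,\qquad f_2(y)\leq(1+\eta)M,\qquad W_r(y)\leq\Lambda^4M,
\]
and $\mu(y)=0$ unless
\[
f_1(y)\geq(1-5\eta)M,\qquad f_2(y)\leq(1+2\eta)M,\qquad W_r(y)\leq2\Lambda^4M.
\]
Then $\mu=1$ on $\Gamma(y,\eta^2r)$ for each $y\in\mathcal S$. A partial automorphism $g$ changes each of $f_1$, $f_2$ and $W_r$ at $y$ by $O(\Delta_r(g,y))$, so \eqref{eq:delta} gives
\begin{equation}\label{eq:mu}
(\mu(y)-\mu(gy))_+=O(\Lambda^4\delta(g,y)).
\end{equation}

Call $y$ \textit{tight} if $\mu(y)>0$. In that case
\[
|\Gamma(y,\eta r)|\geq(1-5\eta)M\quad\text{and}\quad|\Gamma(y,5r)|\leq(1+2\eta)M.
\]
If two tight vertices are within distance $4r$, their balls of radius $\eta r$ must meet. So the tight vertices fall into \textit{clusters} of diameter at most $2\eta r$, at distance more than $4r$ from each other.

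The \textit{mass} of a cluster $C$ is $\sum_{y\in C\cap c}\mu(y)\omega(y)$. Let $N(\tau)$ be the number of clusters of mass at least $\tau$. Then $N(M/\Lambda^4)\gtrsim|c|/M$, while $N(\tau)\leq|c|/\tau$ for all $\tau$. By repeated halving we find $\tau$ with
\[
M/\Lambda^9\leq\tau\leq M/\Lambda^4\quad\text{and}\quad N(\tau/2)\leq4N(\tau).
\]
Let $\mathcal C$ be the set of clusters of mass at least $\tau/2$.

\medskip\noindent\textit{Step 3: the choice of $x$.}
Let $\widehat C$ be the set of vertices within distance $2r$ of a cluster $C$. These sets are disjoint. Put
\[
s_x(C)=\min\{|\widehat C\cap N(x)|,|\widehat C\setminus N(x)|\},\qquad s_x=\sum_{C\in\mathcal C}s_x(C).
\]
For $y\in C$ we have $\sum_xs_x(C)\leq\sum_{u\in\widehat C}\rho(y,u)\leq23\eta rM$. Thus $\sum_xs_x\leq92\eta rMN(\tau)$. Each cluster has at least $M/2$ vertices within distance $\eta r$ of it. So, for at least half of the clusters of mass at least $\tau$, one of these vertices $x'$ has $s_{x'}\leq368\eta r$. Since $|s_x-s_{x'}|\leq\rho(x,x')$, every $x$ in such a cluster has $s_x\leq r/4$.

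These clusters have total mass $\gtrsim|c|/\Lambda^9$, which exceeds the weight of the non-removable vertices of $c$. We can therefore fix a cluster $C_0$ of mass at least $\tau$ and a removable $x\in C_0\cap c$ with $\omega(x)>0$ and $s_x\leq r/4$. Let $g:G-x\pto G$ satisfy \eqref{eq:removable}.

\medskip\noindent\textit{Step 4: a cycle of clusters.}
Write $\bar g$ for $g$ regarded as a partial automorphism. As $\iota(x)\lesssim1$, we have $\sum_{y\in c,\,gy\in c}\delta(\bar g,y)\lesssim1$. By \eqref{eq:removable} and \eqref{eq:mu},
\begin{equation}\label{eq:loss}
\sum_{y\in c}\bigl(\mu(y)\omega(y)-\mu(gy)\omega(gy)\one_{gy\in c}\bigr)_+=o(\tau),
\end{equation}
since the left side is $\lesssim FK+\Lambda^4$ and $\tau\geq FQ/(4\Lambda^9)$.

Each $C\in\mathcal C$ thus has at least $\tau/3$ vertices $y\in c$ such that $gy$ is tight and lies in $c$. Choose one of them, $y_C$, at which both $\delta(g,y)$ and $\delta(\bar g,y)$ are at most three times their averages over these vertices. By \eqref{eq:delta},
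\begin{equation}\label{eq:roots}
\sum_{C\in\mathcal C}\Delta_r(g,y_C)\lesssim\Lambda^{13}K^{-1/2},\qquad
\sum_{C\in\mathcal C}\Delta_r(\bar g,y_C)\lesssim\Lambda^{13}.
\end{equation}
The first sum is therefore $o(1)$ and the second is $o(\tau)$.

Let $C^+$ be the cluster of $gy_C$. All but $O(\Delta_r(\bar g,y_C))$ vertices $u\in C$ satisfy $\rho(gy_C,gu)\leq r$. Together with \eqref{eq:loss}, this shows that $g$ carries the mass of $C$ into $C^+$, apart from losses whose sum over $C\in\mathcal C$ is $o(\tau)$.

Define $C_{i+1}=C_i^+$ until a cluster repeats. All these clusters have mass at least $\tau-o(\tau)$, so the sequence stays in $\mathcal C$. Suppose that it first repeats with $C_l^+=C_a$, where $1\leq a\leq l$. Then $C_a$ receives the mass of both $C_{a-1}$ and $C_l$ up to $o(\tau)$, while the mass of $C_l$ is at least that of $C_a$ minus $o(\tau)$. This is impossible. So the sequence is a cycle through $C_0$.

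\medskip\noindent\textit{Step 5: measuring the clusters.}
For a vertex $y$ of a graph $X$, define
\[
\mathcal E_X(y)=\max_{T\subseteq V(X),\ |T\sd N(y)|\leq r}\ \sum_{u\in V(X)}\Bigl(1-\frac{|N(u)\sd T|}r\Bigr)_+.
\]
A partial isomorphism changes $\mathcal E$ at $y$ by $O(\Delta_r)$. To see this, write an optimal $T$ as $N(y)\sd T_0$, and in the other graph use $N'(y)\sd T_0'$, where $T_0'$ consists of the vertices of $T_0$ common to both graphs. Only vertices $u$ within distance $2r$ of $y$ contribute, and each loses at most $\theta_y(u)$. The reverse inequality is symmetric.

Let $y$ be tight and let $X$ be $G$ or $G-x$. The choice $T=N(y)$ gives at least $(1-5\eta)M-1$. A choice with $|T\sd N(y)|\geq r/10$ gives at most $(0.9+\eta)(1+2\eta)M+7\eta M$, which is smaller. So every optimal $T$ is within $r/10$ of $N(y)$. In particular, $\mathcal E_G$ takes a single value $\mathcal E(C)$ on each cluster $C$.

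Take an optimal $T$ for $y_C$ in $G-x$. All contributing vertices lie in $\widehat C$. Restore $x$, and add it to $T$ if most of $\widehat C$ is adjacent to $x$. The existing terms fall by at most $s_x(C)/r$ in total, and $x$ itself contributes at least $\frac12$ if $C=C_0$. Therefore
\[
\mathcal E(C^+)\leq\mathcal E(C)+\frac{s_x(C)}r-\frac12\one_{C=C_0}+O(\Delta_r(g,y_C)).
\]
Summing around the cycle and using \eqref{eq:roots} gives $0\leq\frac14-\frac12+o(1)$, a contradiction.
\end{claimproof}

We now know that more than half of $\mathcal A$ is not dense. This allows us to improve the scheme.

\begin{claim}\label{cl:step}
We have $F\geq Q^4$, and $G$ has an $(F/Q^3,K',j/(K')^2)$-scheme.
\end{claim}
\begin{claimproof}
Put $p=1/K'$ and $A=p^{-3}$. Note that $K\geq p^{-20}$.

\medskip\noindent\textit{Step 1: a chain of exchanges.}
We make the following construction for every power of two $L'$ with $FQ\leq L'\leq2L$. Put
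\[
\varphi'=p^5/L',\qquad t=\varphi'n,\qquad q=\varphi'\omega\one_{\mathcal A}.
\]
Then $\varphi'$ is a multiple of $K\varphi$, and $\varphi'F\leq1/Q$.

Partition the colours of $\mathcal A$ into $K$ parts uniformly at random, and group the parts into sets $B_1,\dots,B_A$ of $K/A$ parts each. Every part is distributed as in (S3). By Lemma \ref{lem:add}(b), we can fix the partition so that there are exchanges between
\[
\lambda q+b\quad\text{and}\quad\lambda Aq\one_{B_a}+b\qquad(1\leq a\leq A,\ \lambda\in\{1,1-1/A\})
\]
with total flux $\lesssim AFt$ and total cost $\lesssim At/K+A^2\varphi'Ft\lesssim p^2t$. By Lemma \ref{lem:add}(a), these bounds persist if we add a multiple of $q$, at most $q$, to both sides of each exchange.

Start with a sample $D_0$ of $2q+b$. For $a=1,\dots,A$, do the following.
\begin{enumerate}
\item Exchange $D_{a-1}$ for the union of a sample $U_a$ of $Aq\one_{B_a}$ and an independent sample of $(1-\frac{a-1}A)q+b$.
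\item Set aside each point of $U_a$ independently with probability $1/A$. The points set aside form a sample $E_a$ of $q\one_{B_a}$.
\item Exchange all the remaining points for a sample $D_a$ of $(2-\frac aA)q+b$.
\end{enumerate}
Each exchange is drawn conditionally on its input, using fresh randomness. Let $g_a$ be the partial automorphism obtained by composing all maps used after $E_a$ is set aside. Then $\E\|g_a\|\lesssim At$, and on average $g_a$ changes the colours of $\lesssim AFt$ vertices. By the splitting property of Poisson samples,
\begin{equation}\label{eq:independent}
E_a\text{ is independent of }(U_a\setminus E_a,\ g_a).
\end{equation}

Carry the points set aside along all subsequent maps, as in the proof of Lemma \ref{lem:add}(a). We end with a sample $E$ of $q$ that is independent of $D_A$, and on average $\lesssim p^2t$ points are discarded or created on the way. Reversing the whole chain gives an exchange from $2q+b$ to itself, of cost $\lesssim p^2t$, with map
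\[
g_0:G-E-D_A\pto G-D_0.
\]
By \eqref{eq:normG}, $\E\|g_0\|_G\lesssim t$.

\medskip\noindent\textit{Step 2: the new colouring.}
For each radius $R\in[FQ^8,FQ^9]$, consider the random colouring $\chi$ with parameters $R$ and $j$. We call its classes \textit{new colours}. By (C2) and Markov's inequality, we can fix $\chi$ with the following properties. First, (C1) holds. Second, (S2) holds with the parameters of the desired scheme. Third, for every $L'$, the expected total number of mistakes for $g_0,g_1^{-1},\dots,g_A^{-1}$ is $\lesssim$ the sum of the bounds in Lemma \ref{lem:summary}. We require this both for part (b) of that lemma and for part (a) with $s=\lfloor2p^{10}n\log^2n/L'\rfloor$.

Call a new colour $c$ \textit{usable} if it lies in an old colour of $\mathcal A$, and either $|c|\leq FQ$ or $|c|\leq p^{10}W_R(y)$ for some $y\in c$. By (C1), a new colour containing a padded vertex of the old scheme lies in the old colour of that vertex. The new colours in which most vertices have $\omega<1$ cover $o(|\mathcal A|/\log n)$ vertices. It follows that, with $o(|\mathcal A|)$ exceptions, each vertex of $\mathcal A$ that is not dense has a usable new colour for some $R$.

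By Claims \ref{cl:fast} and \ref{cl:slow}, we can fix $R$, $L'$ and a union $\mathcal A'$ of usable new colours, with $|\mathcal A'|\geq|\mathcal A|/\log^{O(1)}n$, such that one of the following holds.
\begin{enumerate}
\item[(a)] All new colours in $\mathcal A'$ have size in $(L'/2,L']$ and index at most $s$.
\item[(b)] All new colours in $\mathcal A'$ have size at most $L'$, and $L'<2FQ$.
\end{enumerate}
Make the vertices outside $\mathcal A'$ blank, and use the summaries from the corresponding part of Lemma \ref{lem:summary}. Put $\xi_0=\xi(g_0)$ and $\xi_a=\xi(g_a^{-1})$ for $a\geq1$, and let $\Xi=(\xi_0,\dots,\xi_A)$. In both cases $\Xi$ takes at most $e^h$ values, where
\[
h\lesssim Ap^{10}n/L'=p^2t,
\]
and the expected total number of mistakes is
\begin{equation}\label{eq:mistakes}
\lesssim p^{-8}(1+F/Q^5)\,t.
\end{equation}

\medskip\noindent\textit{Step 3: a random set of new colours.}
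We construct a set $B'$ that contains most of $E\cap\mathcal A'$ but is almost independent of $D_0$. Say that $x\in U_a$ \textit{points to} a new colour $c\subseteq\mathcal A'$ if
\[
\chi_{\xi_a}(x)=c,\qquad c\subseteq B_a\qquad\text{and}\qquad|\chi_{\xi_a}^{-1}(c)|\leq2L'.
\]
Order each $U_a$ before any of its points are set aside. Define $p_1$ by $\frac1A+(1-\frac1A)p_1=p$. Given the whole chain, put each new colour $c\subseteq\mathcal A'$ into $B'$ independently with probability
\[
\begin{cases}
1&\text{if the first point pointing to $c$ was set aside,}\\
p_1&\text{if the first point pointing to $c$ was not set aside,}\\
p&\text{if no point points to $c$.}
\end{cases}
\]

Suppose that we applied this rule with a fixed value in place of $\Xi$. Different stages concern different colours, and the choices of points to set aside are independent of the past. The resulting set would therefore contain each colour independently with probability $p$, and would be independent of $D_0$. Let $\Pi$ be this product law. Then
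\[
\mathbb P\bigl((D_0,B')=\zeta,\ \Xi=\Xi_0\bigr)\leq\Pi(\zeta)\qquad\text{for all values }\zeta,\Xi_0.
\]
So the law of $(D_0,B')$ given $\Xi$ has average relative entropy at most $h$ with respect to $\Pi$. This has two consequences.

First, the law of $D_0$ given $(B',\Xi)$ has average relative entropy at most $h$ with respect to a sample of $2q+b$. Second, by Lemma \ref{lem:marton}(a) and Cauchy--Schwarz, we can couple $B'$ with a set $B''$ containing each colour independently with probability $p$, so that
\begin{equation}\label{eq:Bclose}
\E|B'\sd B''|\lesssim L'h+\sqrt{L'nh}\lesssim p^3n.
\end{equation}

\medskip\noindent\textit{Step 4: the other end of the chain.}
Call a point $x\in E_a$ \textit{regular} if it is carried to the point $g_ax$ of $E$ and one of the following holds: $g_ax\in\mathcal A'$ and $x$ is the only point pointing to its new colour, or $g_ax\notin\mathcal A'$ and $x$ points to nothing.

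The vertices $x\in B_a$ for which $g_ax$ is undefined, lies outside $B_a$ or is a mistake form a set determined by $g_a$. So do the vertices in sets $\chi_{\xi_a}^{-1}(c)$ of size more than $2L'$ with $c\subseteq\mathcal A'$; for at least half of these, $g_ax$ is undefined or is a mistake. The expected total size of all these sets is $\lesssim p^{-8}Ft$. By \eqref{eq:independent}, on average $\lesssim p^{-8}\varphi'Ft\lesssim p^2t$ points set aside lie in them.

Again by \eqref{eq:independent}, the expected number of points set aside that point to the same colour as another point is $O(\varphi'L'At)=O(p^2t)$. Hence there are on average $\lesssim p^2t$ irregular points, and $\lesssim p^2t$ points of $E$ that do not come from regular ones.

Define $\ell$ to be $1/p$ on $B'$, to be $p^2$ on $\mathcal A'\setminus B'$, and to be $1$ elsewhere. Let $P$ be the law of $(E,D_A)$. Let $P_{B'}$ be the same law with the intensity $q$ of $E$ replaced by $\ell q$. The law of $(E,D_A)$ given $(B',\Xi)$ has average relative entropy with respect to $P_{B'}$ equal to
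\begin{equation}\label{eq:KL}
\mathrm I(E,D_A;B',\Xi)-\E\log\frac{dP_{B'}}{dP}(E,D_A),
\end{equation}
where $\mathrm I$ denotes mutual information.

Let $N$ be the number of points set aside that point to a colour. The first term of \eqref{eq:KL} is at most $h$ plus the average relative entropy of $B'$, given the whole chain, with respect to the law of $B''$. A bit of mean $p_1$ has relative entropy $O(1/(A^2p))$ with respect to one of mean $p$, and $\E\sum_a|U_a|\leq At$. So the first term is at most
\[
h+\E N\log(1/p)+O(p^2t).
\]
For the second term, we have
\[
\log\frac{dP_{B'}}{dP}(E,D_A)=\sum_{x\in E}\log\ell(x)-\sum_xq(x)(\ell(x)-1).
\]
By our bound on irregular points, the first sum has expectation at least $\E N\log(1/p)-n^{o(1)}p^2t$. By \eqref{eq:Bclose}, the second has expectation $\lesssim p^2t$. We conclude that \eqref{eq:KL} is $\lesssim p^2t$.

\medskip\noindent\textit{Step 5: cancelling the summary.}
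Apply Lemma \ref{lem:marton}(b) to $(E\cup D_A,D_0,g_0)$ conditioned on $(B',\Xi)$. By Steps 3 and 4, this gives an exchange from $\ell q+q+b$ to $2q+b$ with average cost $\lesssim pt$. Conditioning only on $\Xi$ gives, in the same way, an exchange from $2q+b$ to itself with average cost $\lesssim pt$.

Compose the first with the reverse of the second, using the same value of $\Xi$. For each $(B',\Xi)$ we obtain an exchange
\[
(T,T',f)\quad\text{from}\quad\ell q+q+b\quad\text{to}\quad2q+b,
\]
with average cost $\lesssim pt$. Its map is a restriction of $\tilde g_0^{-1}g_0$, where $g_0$ and $\tilde g_0$ have the same law and the same summary. So $f$ preserves new colours except at mistakes, and its average flux for the new colouring is bounded by \eqref{eq:mistakes}. Its average flux for the old colouring is $\lesssim AFt$.

\medskip\noindent\textit{Step 6: the bound $F\geq Q^4$.}
Suppose that $F<Q^4$. Then $R\log^3n<j$, so the vertices of a given index have at most two new colours. Case (a) would give $|\mathcal A'|\leq2sL'\lesssim p^{10}n$, which is false. So we are in case (b). Here $\xi_0$ specifies a set $S$, and $y$ and $fy$ have the same neighbours in $S$ for all $y\in\dom f$.

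Call a vertex \textit{good} if it is padded for the new parameters and lies outside the exceptional set of Lemma \ref{lem:summary}(b). On average, all but $\lesssim p^2n$ vertices are good. Two good vertices with the same neighbours in $S$ are within distance $2FQ^2\leq\min\{FQ^7,p^2j\}$, so they have the same new colour.

Let $U$ be the set of vertices whose neighbourhood in $S$ is that of a good vertex of $B'$. Then $U$ is determined by $(B',\Xi)$, and $\E|U\sd B'|\lesssim p^2n$. As $f$ preserves membership of $U$,
\[
\bigl|\E|U\setminus T'|-\E|U\setminus T|\bigr|\leq\E\|f\|\lesssim pt.
\]
On the other hand, $T$ and $T'$ have their prescribed laws given $(B',\Xi)$. By \eqref{eq:Bclose}, the left side is therefore $(1+o(1))\varphi'|\mathcal A'|\gtrsim t$. This is a contradiction.

\medskip\noindent\textit{Step 7: the new scheme.}
By \eqref{eq:Bclose} and Lemma \ref{lem:thin}(a), we can replace the intensity $\ell q$ in Step 5 by $K'q\one_{B''}+q\one_{\mathcal A\setminus\mathcal A'}$ at an extra average cost $\lesssim p^2t$. Next use Lemma \ref{lem:add}(a), with the common refinement of the two colourings, to add
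\[
2\varphi'\omega-q-q\one_{\mathcal A\setminus\mathcal A'}
\]
to both sides. The average cost remains $\lesssim pt$. Finally, average over $(B',\Xi)$ given $B''$.

With $b'=b+2\varphi'\omega$, we now have exchanges from $K'\varphi'\omega\one_{B''}+b'$ to $\varphi'\omega\one_{\mathcal A'}+b'$. Their average cost is $\lesssim\varphi'n/K'$. Since $F\geq Q^4$, the bound \eqref{eq:mistakes} shows that their average flux is $\lesssim(F/Q^3)\varphi'n$. This is (S3) for $\mathcal A'$, $L'$, $\varphi'$ and $b'$. Properties (S1) and (S2) were arranged in Step 2.
\end{claimproof}

Start with the scheme of Claim \ref{cl:base} and apply Claim \ref{cl:step} repeatedly. Since $K'\leq K^{1/20}$ at each step, the parameter $j$ never falls below $Q^{14}$. After any bounded number of steps, $K$ is still $n^{\Omega(1)}$ and the accumulated factors are still $n^{o(1)}$. But each step divides $F$ by $Q^3$, so after $O(1/\varepsilon)$ steps we reach a scheme with $F<Q^4$. This contradicts Claim \ref{cl:step}. Hence $e(G)=e(H)$.
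\end{proof}

\section{Conclusion}\label{sec:conclusion}
The size of a graph of order $n$ survives the loss or forgery of $n^{1-o(1)}$ cards. Some linear loss is fatal. Bowler, Brown and Fenner \cite{BBF10} observed that the disjoint unions of cliques $2K_{p+1}+K_{p-1}$ and $K_{p+1}+2K_p$, whose sizes differ, share $2p$ of their $3p+1$ cards. So the exponent is now settled, but the question of Groenland, Guggiari and Scott \cite{GGS21} is not.

\begin{problem}
Is there a constant $c>0$ such that two graphs of large order $n$ with at least $(1-c)n$ common cards must have equal size?
\end{problem}

Our proof loses a subpolynomial factor at each step and shrinks $K$ rapidly, so we do not obtain even a bound of the form $n/\log^Cn$. Ivanov's pairs \cite{I26} give no negative answer, since they have equal degree sequences.

It is also natural to look at other parameters. Once the size is known, each available card reveals the degree of its deleted vertex, so Theorem \ref{thm:main} recovers all but $k$ of the degrees when $k\leq n^{1-\varepsilon}$. It does not recover the others, and we leave open the following conjecture from \cite{GGS21}.

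\begin{conjecture}
For each fixed $k$, two graphs of sufficiently large order $n$ with $n-k$ common cards have the same degree sequence.
\end{conjecture}

\end{document}
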